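\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}

\begin{document}

\title{Free Corecursive Algebras via Coequalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{corecursive algebra, terminal coalgebra, free algebra}

\begin{abstract}
In a corecursive algebra every recursive equation given by a coalgebra has exactly one solution. Ad\'amek, Haddadi and Milius showed that the free corecursive algebra on $Y$ is the coproduct of the terminal coalgebra with the free algebra on $Y$. We give a short proof of their theorem in its full generality: the coequalizer of any two solutions in that coproduct is a monomorphism. The same argument serves for set functors and for accessible functors preserving monomorphisms. We also show that preservation of monomorphisms cannot be omitted, contrary to a conjecture of those authors.
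\end{abstract}

\maketitle

\section{Introduction}

A coalgebra for an endofunctor $H$ can be read as a system of recursive equations. The $H$-algebras in which all such systems are uniquely solvable are called corecursive. They were investigated by V.~Capretta, T.~Uustalu and V.~Vene \cite{cuv}, who identified the initial one as the terminal coalgebra $T$. The main result of J.~Ad\'amek, M.~Haddadi and S.~Milius \cite{ahm} is that the free corecursive algebra on an object $Y$ is
\[
MY=T\oplus FY,
\]
where $FY$ is the free $H$-algebra and $\oplus$ denotes the coproduct of $H$-algebras. They prove this for accessible, monomorphism-preserving endofunctors of locally presentable categories with constructive monomorphisms \cite[Theorem~4.6]{ahm}. They also prove it for all set functors having free corecursive algebras, and they characterize those functors \cite[Theorem~4.11]{ahm}.

The difficulty is to show that solutions in $T\oplus FY$ are unique. In \cite{ahm} this is done by embedding the coproduct into a corecursive algebra. First the coproduct is identified with the colimit of a transfinite chain, by a comparison with the free-algebra chain. Then the terminal chains of $H$ and of $H(-)+Y$ are compared, and the embedding is built stage by stage. The two cases rely on two different convergence theorems for terminal chains, and for set functors the convergence of the first chain needs a proof of its own. We know of no other proof of the general result. A later argument of J.~Ad\'amek and S.~Milius \cite{am} concerns functors on hyper-extensive categories that preserve countable coproducts.

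In the present paper we use only the universal property of $T\oplus FY$. Given two solutions of one equation, we form their coequalizer $q$. It is monic on $T$, because a terminal coalgebra has no proper quotient coalgebra. If it is monic on a subobject $S$, then it is monic on $HS+Y$. Hence it is monic on a subalgebra containing $T$ and $Y$, which must be the whole coproduct. So the two solutions are equal. One application of Zorn's Lemma thus replaces the four chains and the convergence theorems. The only results we quote are classical facts about the base category and about the existence of $T$, $FY$ and coproducts of algebras. They are listed in Remark~\ref{rem:exist} and are also used in \cite{ahm}.

Several ingredients have appeared before. The link between coalgebras without proper quotients and uniqueness of homomorphisms into them is standard, see J.~Rutten \cite{r} and T.~Wi{\ss}mann \cite{w}. Step~(2) of our main proof is an instance of the fact that passing from a functor to a superfunctor creates no new quotients of a coalgebra, see \cite{wdms}. Induction over subobjects, in place of iteration of the functor, is the method applied to initial algebras by J.~Ad\'amek, S.~Milius and L.~Moss \cite{amm}. Our induction uses the constructivity axioms just as the construction of the embedding in \cite{ahm} does. The new point is to apply it to the coequalizer of two solutions, so that no ambient corecursive algebra has to be found.

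We close with a finitary endofunctor of $\mathbf{Set}\times\mathbf{Set}$ for which $T\oplus FY$ is not corecursive. This refutes the conjecture of \cite[Remark~4.3]{ahm} that the formula holds for all accessible endofunctors of locally presentable categories.

\section{Corecursive Algebras}

Let $H$ be an endofunctor of a category $\mathcal A$ with binary coproducts, whose injections we denote by $\inl$ and $\inr$. The categories of $H$-algebras and $H$-coalgebras are $\mathsf{Alg}\,H$ and $\mathsf{Coalg}\,H$. The material of this section is known. We include the proofs so that nothing depends on \cite{ahm}.

\begin{defi}
A \emph{solution} of a coalgebra $e:X\to HX$ in an algebra $a:HA\to A$ is a morphism $s:X\to A$ with
\[
s=a\cdot Hs\cdot e.
\]
The algebra is \emph{corecursive} if each coalgebra has exactly one solution in it. A corecursive algebra $A$ is \emph{free on $Y$}, with universal arrow $y:Y\to A$, if every morphism from $Y$ to a corecursive algebra has the form $h\cdot y$ for a unique algebra homomorphism $h$.
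\end{defi}

\begin{rem}\label{rem:basic}
The following facts can be read off the equation above.
\begin{enumerate}
\item[(a)] If $s$ is a solution of $e$ in $A$ and $h:A\to B$ is a homomorphism, then $h\cdot s$ is a solution of $e$ in $B$.
\item[(b)] Let $(A,a)$ be a \emph{fixpoint}, that is, let $a$ be invertible. Then solutions in $A$ are the coalgebra homomorphisms into $(A,a^{-1})$. The structure of a terminal coalgebra is invertible by Lambek's Lemma \cite{l}. So corecursive fixpoints and terminal coalgebras are the same thing.
\item[(c)] We regard a terminal coalgebra $\tau:T\to HT$ as the algebra $(T,\tau^{-1})$. The homomorphisms from $T$ to an algebra $A$ are then the solutions of $\tau$ in $A$.
\end{enumerate}
\end{rem}

\begin{nota}
Fix an object $Y$ and put
\[
G=H(-)+Y.
\]
Suppose that $T$, the free algebra $FY$ and their coproduct in $\mathsf{Alg}\,H$ exist. We then write $(C,c)=T\oplus FY$. We denote by $t:T\to C$ the first injection, and by $y:Y\to C$ the universal arrow of $FY$ followed by the second injection. The universal property of $C$ reads:
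\begin{enumerate}
\item[(U)] for every algebra $A$, homomorphism $f:T\to A$ and morphism $g:Y\to A$, there is a unique homomorphism $h:C\to A$ with $h\cdot t=f$ and $h\cdot y=g$.
\end{enumerate}
\end{nota}

\begin{rem}\label{rem:reduce}
Every coalgebra has a solution in $T$, and therefore one in $C$. Moreover, if $A$ is corecursive, then by Remark~\ref{rem:basic}(c) there is exactly one choice of $f$ in (U). Consequently, \emph{if no coalgebra has two distinct solutions in $C$, then $C$ is a free corecursive algebra on $Y$.}
\end{rem}

The next lemma is a variant of Lambek's Lemma. Its two cases correspond to \cite[Lemma~4.9 and Proposition~5.5]{ahm}. For the first case see also \cite[Proposition~2.4]{smk}.

\begin{lem}\label{lem:lambek}
Let $(A,a)$, with $y:Y\to A$, be either $T\oplus FY$ or a free corecursive algebra on $Y$. Then $\alpha=[a,y]:GA\to A$ is an isomorphism.
\end{lem}

\begin{proof}
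Give $GA$ the algebra structure $\inl\cdot H\alpha$. Then $\alpha$ is a homomorphism, since $\alpha\cdot\inl=a$. For a coalgebra $(X,e)$ and a morphism $s:X\to A$ put $\overline s=\inl\cdot Hs\cdot e$. Then $s$ is a solution of $e$ iff $\alpha\cdot\overline s=s$, and $r:X\to GA$ is a solution of $e$ iff $\overline{\alpha\cdot r}=r$. So $s\mapsto\overline s$ and $r\mapsto\alpha\cdot r$ are mutually inverse bijections between the solutions in $A$ and those in $GA$.

If $A$ is free corecursive, it follows that $GA$ is corecursive, and we obtain a homomorphism $h:A\to GA$ with $h\cdot y=\inr$. If $A=T\oplus FY$, then $t$ is a solution of $\tau$, hence so is $\overline t$, and (U) yields such an $h$ with $h\cdot t=\overline t$. In both cases $\alpha\cdot h\cdot y=y$, and in the second case also $\alpha\cdot h\cdot t=t$. The respective universal property gives $\alpha\cdot h=id$. Therefore $h\cdot a=\inl\cdot H\alpha\cdot Hh=\inl$, and $h\cdot\alpha=[\inl,\inr]=id$.
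\end{proof}

\section{Free Corecursive Algebras}

We first prove that $T\oplus FY$ is a free corecursive algebra whenever it exists. Accessibility plays no role in this. Both theorems of \cite{ahm} are then derived from that result.

\begin{defi}[See \cite{at}]\label{def:constr}
A category has \emph{constructive monomorphisms} if
\begin{enumerate}
\item[(a)] the coproduct $m_1+m_2$ of two monomorphisms is monic,
\item[(b)] all coproduct injections are monic, and
\item[(c)] for every colimit $k_i:S_i\to S$ $(i<\lambda)$ of a chain indexed by an ordinal $\lambda>0$, a morphism $m:S\to B$ is monic as soon as all $m\cdot k_i$ are.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:main}
Let $\mathcal A$ be a cocomplete, wellpowered category with (strong epi, mono)-factorizations and constructive monomorphisms. Suppose that $T$, $FY$ and $C=T\oplus FY$ exist, and that $H$ preserves every monomorphism whose domain admits a morphism from $T$. Then $C$ is a free corecursive algebra on $Y$.
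\end{prop}

\begin{proof}
By Remark~\ref{rem:reduce} it suffices to show that any two solutions $s_1,s_2:X\to C$ of a coalgebra $(X,e)$ are equal. Let $q:C\to Q$ be their coequalizer in $\mathcal A$. We prove that $q$ is monic.

\medskip\noindent
(1) \emph{$Q$ is a coalgebra for $G$.} By Lemma~\ref{lem:lambek}, $\alpha=[c,y]:GC\to C$ is invertible. From $s_i=\alpha\cdot\inl\cdot Hs_i\cdot e$ we get
\[
Gq\cdot\alpha^{-1}\cdot s_i=\inl\cdot H(q\cdot s_i)\cdot e,
\]
which does not depend on $i$. So $Gq\cdot\alpha^{-1}$ factorizes through $q$. That is, there is $\delta:Q\to GQ$ with
\begin{equation}\label{eq:delta}
\delta\cdot q\cdot\alpha=Gq.
\end{equation}

\medskip\noindent
(2) \emph{$q\cdot t$ is monic.} Write $q\cdot t=n\cdot p$, where $p:T\to I$ is a strong epimorphism and $n:I\to Q$ is monic. Since $t=\alpha\cdot\inl\cdot Ht\cdot\tau$, Equation~\eqref{eq:delta} gives $\delta\cdot q\cdot t=\inl\cdot H(q\cdot t)\cdot\tau$. Thus the square
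\[
\xymatrix@C+2pc{
T\ar[r]^{p}\ar[d]_{Hp\cdot\tau} & I\ar[d]^{\delta\cdot n}\ar@{-->}[dl]_{d}\\
HI\ar[r]_{\inl\cdot Hn} & GQ
}
\]
commutes. Its lower edge is monic by the assumption on $H$ and Definition~\ref{def:constr}(b), so a diagonal $d$ exists. The upper triangle says that $p$ is a coalgebra homomorphism from $(T,\tau)$ to $(I,d)$. As $T$ is terminal, the coalgebra homomorphism $I\to T$ is left inverse to $p$. Hence $n\cdot p$ is monic.

\medskip\noindent
(3) \emph{A maximal subobject.} For morphisms into $C$ write $m\le m'$ if $m$ factorizes through $m'$. For $m:S\to C$ put
\[
m^+=\alpha\cdot Gm:GS\to C.
\]
This operation is monotone. Let $P$ be the poset of all subobjects $m$ of $C$ such that
\[
t\le m\le m^+\qquad\text{and}\qquad q\cdot m\ \text{is monic}.
\]
It contains $t$, by (2) and because $t=t^+\cdot\inl\cdot\tau$.

If $m\in P$, then $m^+\in P$. Indeed, monotonicity gives $t\le m^+\le m^{++}$, and \eqref{eq:delta} gives
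\[
\delta\cdot q\cdot m^+=G(q\cdot m).
\]
The right-hand side is monic by the assumption on $H$ and Definition~\ref{def:constr}(a). Hence $q\cdot m^+$ and $m^+$ are monic.

Every nonempty chain in $P$ has an upper bound. To see this, pass to a cofinal well-ordered subchain $m_i:S_i\to C$ $(i<\lambda)$. Let $S$ be the colimit of the $S_i$, and let $m:S\to C$ be the induced morphism. By Definition~\ref{def:constr}(c), $q\cdot m$ is monic. So $m$ is monic, and since $t\le m$, so is $m^+$. We have $m_i\le m_i^+\le m^+$. The corresponding factorizations $S_i\to GS$ form a cocone because $m^+$ is monic. Therefore $m\le m^+$, and $m$ is an upper bound in $P$.

By Zorn's Lemma, $P$ has a maximal element $m:S\to C$. Since $m\le m^+\in P$, it satisfies $m^+\le m$.

\medskip\noindent
(4) \emph{$q$ is monic.} The inequalities $m^+\le m$ and $t\le m$ provide morphisms $b:HS\to S$, $g:Y\to S$ and $f:T\to S$ with
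\[
m\cdot b=c\cdot Hm,\qquad m\cdot g=y,\qquad m\cdot f=t.
\]
Thus $m:(S,b)\to(C,c)$ is a homomorphism. So is $f$, as we see by cancelling $m$ in
\[
m\cdot f=c\cdot Ht\cdot\tau=m\cdot b\cdot Hf\cdot\tau.
\]
By (U) there is a homomorphism $h:C\to S$ with $h\cdot t=f$ and $h\cdot y=g$, and the uniqueness in (U) gives $m\cdot h=id$. Hence $q=(q\cdot m)\cdot h$ is a composite of two monomorphisms.
\end{proof}

\begin{rem}\label{rem:exist}
To apply the proposition we use the following classical results.
\begin{enumerate}
\item[(a)] A locally presentable category is complete, cocomplete and wellpowered, and it has (strong epi, mono)-factorizations \cite[Chapter~1]{ar}.
\item[(b)] Let $H$ be an endofunctor of a locally presentable category which is \emph{accessible}, i.e., preserves $\lambda$-filtered colimits for some regular cardinal $\lambda$. Then $H$ has free algebras \cite{a}, and both $\mathsf{Alg}\,H$ and $\mathsf{Coalg}\,H$ are locally presentable, see \cite[Corollary~2.75]{ar} and \cite{ap}.
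\item[(c)] If a set functor $H$ has free algebras, then $\mathsf{Alg}\,H$ is monadic over $\mathbf{Set}$ \cite{b}, and hence cocomplete \cite{li}.
\item[(d)] A \emph{pre-fixpoint} of a set functor $H$ is a set $A$ admitting an injection $HA\to A$. A set functor with pre-fixpoints of arbitrarily large cardinality has free algebras \cite[Theorem~II.4]{takr}.
\end{enumerate}
\end{rem}

\begin{thm}\label{thm:lp}
Let $H$ be an accessible, monomorphism-preserving endofunctor of a locally presentable category with constructive monomorphisms. Then for every object $Y$ the coproduct $T\oplus FY$ exists and is a free corecursive algebra on $Y$.
\end{thm}

\begin{proof}
By Remark~\ref{rem:exist}(a) and (b), the objects $T$, $FY$ and $T\oplus FY$ exist and all hypotheses of Proposition~\ref{prop:main} hold.
\end{proof}

\begin{thm}\label{thm:set}
The following conditions on an endofunctor $H$ of $\mathbf{Set}$ are equivalent:
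\begin{enumerate}
\item[(i)] every set generates a free corecursive algebra;
\item[(ii)] $H$ has a terminal coalgebra, and every set generates a free algebra;
\item[(iii)] $H$ has a corecursive fixpoint, and pre-fixpoints of arbitrarily large cardinality.
\end{enumerate}
When they hold, $T\oplus FY$ is the free corecursive algebra on $Y$.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (iii). By Lemma~\ref{lem:lambek}, the free corecursive algebra $MY$ satisfies $MY\cong HMY+Y$. So it is a pre-fixpoint at least as large as $Y$. For $Y=\emptyset$ the lemma says that $M\emptyset$ is a corecursive fixpoint.

\smallskip\noindent
(iii) $\Rightarrow$ (ii). Use Remarks~\ref{rem:basic}(b) and~\ref{rem:exist}(d).

\smallskip\noindent
(ii) $\Rightarrow$ (i) and the formula. The coproduct $T\oplus FY$ exists by Remark~\ref{rem:exist}(c). If $T=\emptyset$, then every coalgebra is empty, so solutions are unique and Remark~\ref{rem:reduce} applies. If $T\ne\emptyset$, then an injection whose domain admits a map from $T$ has nonempty domain. It therefore splits, and $H$ preserves it. Since $\mathbf{Set}$ has the properties required of $\mathcal A$, Proposition~\ref{prop:main} applies.
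\end{proof}

\begin{exa}\label{exa:counter}
Theorem~\ref{thm:lp} fails without preservation of monomorphisms. The category $\mathbf{Set}\times\mathbf{Set}$ is locally finitely presentable and has constructive monomorphisms. Let $D$ be the set functor with $D\emptyset=2=\{0,1\}$ and with $DA$ a singleton for $A\neq\emptyset$. Put
\[
H(A,B)=(\emptyset,\;DA\times B).
\]
In a filtered diagram of sets, either all sets are empty or the nonempty ones form a cofinal subdiagram. So $D$ is finitary, and hence so is $H$.

Every coalgebra has empty first component, and thus amounts to a coalgebra for $2\times(-)$. Therefore $T=(\emptyset,2^\omega)$ consists of the binary streams, with $\tau^{-1}(i,w)=iw$. An algebra with nonempty first component amounts to a unary operation on its second component. A homomorphism $f$ from $T$ to such an algebra, with operation $a$, is a map satisfying
\begin{equation}\label{eq:streams}
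f(iw)=a(f(w))\qquad\text{for all } i\in 2,\ w\in 2^\omega.
\end{equation}

Take $Y=(1,\emptyset)$. The first component of $C=T\oplus FY$ is nonempty. By \eqref{eq:streams}, the operation $c$ therefore fixes both $t(0^\omega)$ and $t(1^\omega)$. These two elements are distinct. Indeed, let $E$ be the quotient of $2^\omega$ identifying streams that differ in only finitely many positions. Make $(1,E)$ an algebra by $[w]\mapsto[0w]=[1w]$. The quotient map satisfies \eqref{eq:streams}, so by (U) it factorizes through $t$. And it separates $0^\omega$ from $1^\omega$.

Finally, consider the coalgebra on $(\emptyset,\{x\})$ given by $x\mapsto(0,x)$. Its solutions in $C$ correspond to the elements fixed by $c$, so there are at least two of them. Thus $T\oplus FY$ is not corecursive.
\end{exa}

\section{Conclusions and Open Problems}

The formula $MY=T\oplus FY$ follows from the fact that the coequalizer of two solutions is monic. Accessibility, or the existence of large pre-fixpoints, is needed only to make the objects in the formula exist.

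For an arbitrary accessible endofunctor of a locally presentable category, free corecursive algebras still exist, and they are quotients of $T\oplus FY$, see \cite[Section~4]{ahm}. Example~\ref{exa:counter} shows that the quotient can be proper. We do not know an explicit description of it in general.

\begin{thebibliography}{99}

\bibitem{a} J.~Ad\'amek, Free algebras and automata realizations in the language of categories, \emph{Comment. Math. Univ. Carolin.} 15 (1974), 589--602.

\bibitem{ahm} J.~Ad\'amek, M.~Haddadi and S.~Milius, Corecursive algebras, corecursive monads and Bloom monads, \emph{Log. Methods Comput. Sci.} 10(3:19) (2014), 1--51. arXiv:1407.4425.

\bibitem{am} J.~Ad\'amek and S.~Milius, On corecursive algebras for functors preserving coproducts, \emph{Proc. CALCO 2017}, LIPIcs 72, Article 3. arXiv:1703.07574.

\bibitem{amm} J.~Ad\'amek, S.~Milius and L.~S.~Moss, Initial algebras without iteration, \emph{Proc. CALCO 2021}, LIPIcs 211. arXiv:2104.09837.

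\bibitem{ap} J.~Ad\'amek and H.-E.~Porst, On tree coalgebras and coalgebra presentations, \emph{Theoret. Comput. Sci.} 311 (2004), 257--283.

\bibitem{ar} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally Presentable and Accessible Categories}, Cambridge University Press, 1994.

\bibitem{at} J.~Ad\'amek and V.~Trnkov\'a, \emph{Automata and Algebras in Categories}, Kluwer, 1990.

\bibitem{b} M.~Barr, Coequalizers and free triples, \emph{Math. Z.} 116 (1970), 307--322.

\bibitem{cuv} V.~Capretta, T.~Uustalu and V.~Vene, Corecursive algebras: a study of general structured corecursion, \emph{Proc. SBMF 2009}, Lecture Notes in Comput. Sci. 5902, Springer, 84--100.

\bibitem{l} J.~Lambek, A fixpoint theorem for complete categories, \emph{Math. Z.} 103 (1968), 151--161.

\bibitem{li} F.~E.~J.~Linton, Coequalizers in categories of algebras, \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Math. 80, Springer, 1969, 75--90.

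\bibitem{r} J.~J.~M.~M.~Rutten, Universal coalgebra: a theory of systems, \emph{Theoret. Comput. Sci.} 249 (2000), 3--80.

\bibitem{smk} E.~Schoen, J.~Master and C.~Kupke, Relative fixed points of functors, \emph{Fund. Inform.} 194(2) (2025). arXiv:2310.03445.

\bibitem{takr} V.~Trnkov\'a, J.~Ad\'amek, V.~Koubek and J.~Reiterman, Free algebras, input processes and free monads, \emph{Comment. Math. Univ. Carolin.} 16 (1975), 339--351.

\bibitem{w} T.~Wi{\ss}mann, Minimality notions via factorization systems, \emph{Proc. CALCO 2021}, LIPIcs 211. arXiv:2106.07233.

\bibitem{wdms} T.~Wi{\ss}mann, U.~Dorsch, S.~Milius and L.~Schr\"oder, Efficient and modular coalgebraic partition refinement, \emph{Log. Methods Comput. Sci.} 16(1) (2020). arXiv:1806.05654.

\end{thebibliography}

\end{document}
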